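# Bounded orbits of commuting surface homeomorphisms and a short proof of the Franks–Handel–Parwani theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franks, Handel and Parwani proved that an abelian group of $C^1$ diffeomorphisms isotopic to the identity of a closed oriented surface of genus at least two has a common contractible fixed point. They reduce this to their earlier theorem for the plane by building a Thurston decomposition relative to an infinite invariant set. We replace the whole reduction by an elementary argument that uses only minimal sets, winding numbers and the classical fixed point index. The argument needs no differentiability. It shows that finitely many commuting homeomorphisms isotopic to the identity always have a bounded joint orbit in the universal cover.

## 1. Introduction

Let $S=\mathbb D/\Gamma$ be a closed oriented surface of genus $\mathsf g\ge 2$, where $\mathbb D\subset\mathbb C$ is the Poincaré disc. A homeomorphism $f$ of $S$ isotopic to the identity has a unique lift that commutes with $\Gamma$, its *identity lift*. The fixed points of this lift project to the compact set $\operatorname{Fix}_c(f)\subset S$ of *contractible fixed points*.

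**Theorem A** (Franks–Handel–Parwani [6]). *If $\mathcal F$ is an abelian group of $C^1$ diffeomorphisms of $S$ isotopic to the identity, then $\bigcap_{f\in\mathcal F}\operatorname{Fix}_c(f)\neq\emptyset$.*

### Previous work

Lima [11] found common fixed points for commuting flows. Bonatti [2] and Firmo [4] found them for commuting diffeomorphisms $C^1$-close to the identity. The proof of Theorem A in [6] starts from an earlier, separately published result.

**Plane theorem** ([5, Theorem 1.2]). *A finitely generated abelian group of orientation-preserving $C^1$ diffeomorphisms of $\mathbb R^2$ that preserves a nonempty compact set has a common fixed point.*

The problem solved in [6] is to find a compact invariant set in $\mathbb D$, and the plane theorem says nothing about this. The solution there has four parts:

- a Nielsen theory, with indices, relative to infinite compact sets;
- the construction of suitable such sets;
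- reducing curves relative to them, obtained from the $C^1$ hypothesis and from maximal subsurfaces;
- a case analysis of Thurston normal forms.

Ribón [12] extended Theorem A to nilpotent groups by elaborating the same scheme. I know of no other proof.

### What is new

We find the compact invariant set directly, with none of these four ingredients and with no smoothness.

**Theorem B.** *If $G=\mathbb Z^n$ acts on $\mathbb D$ by homeomorphisms that commute with $\Gamma$, then some $G$-orbit is bounded in the hyperbolic metric.*

As far as I know, Theorem B is new for homeomorphisms.

*Proof of Theorem A.* By compactness of $S$ we may assume that $\mathcal F$ is finitely generated. The identity lifts of its elements form a finitely generated abelian group of orientation-preserving $C^1$ diffeomorphisms of $\mathbb D\cong\mathbb R^2$. By Theorem B this group has a compact orbit closure. By the plane theorem it has a fixed point. ∎

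This is our only use of differentiability and of the plane theorem. As in [6], we quote the plane theorem, whose own proof does use Thurston's theory. The proof of Theorem B uses only the textbook facts in Section 2.

**Outline.** Suppose that no orbit is bounded. Each $f\in G$ fixes some minimal set pointwise, and each minimal set yields a closed geodesic. For generic elements of $G$, winding numbers show that these geodesics do not cross. An index count, using $\chi(S)<0$, lets us choose the minimal sets so that no geodesic occurs three times. This gives too many disjoint closed geodesics.

**Borrowed ideas.** Playing many generic elements of $G$ against the topology of $S$ is an idea of [6]. The enclosed fixed points of Section 3 are an annular version of the linked fixed points used in [7, 5]. Lemma 1 rests on a noncompact case of an index inequality of Jiang, Wang and Zhang [10]. We prove it directly, using Whitehead's spine construction [13] and a count on a tree in the spirit of [8]. Linking invariants were used to produce compact invariant sets in [1].

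## 2. Background

The distance $d$, balls $B(x,\varepsilon)$ and boundedness refer to the hyperbolic metric. Since $S$ is compact, each $f\in G$ moves points a bounded distance. So $f$ extends, by the identity outside $\mathbb D$, to an orientation-preserving homeomorphism of $\mathbb C$.

**Axes.** An *axis* is the axis $\ell$ of a nontrivial element of $\Gamma$. Its endpoints are denoted $\ell^\pm$. Its stabilizer $\Gamma_\ell$ is infinite cyclic, and every abelian subgroup of $\Gamma$ lies in some $\Gamma_\ell$. The $\Gamma$-translates of an axis form a locally finite family.

A subset of $\mathbb D$ *follows* $\ell$ if it lies within bounded distance of $\ell$. We use three standard facts.

**(G1)** Distinct axes have no common endpoint. So a set that follows two distinct axes is bounded.

**(G2)** If a subgroup of $\Gamma$ contains elements $a,b$ with distinct axes, then its axes project to infinitely many closed geodesics. Indeed, the axes of $a^kb^k$ converge to the geodesic from the repelling point of $b$ to the attracting point of $a$. By (G1) this geodesic is not an axis, so the family is not locally finite.

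**(G3)** A family of pairwise disjoint closed geodesics of $S$ has at most $5\mathsf g-5$ members. Indeed, at most $3\mathsf g-3$ are simple. For each nonsimple one, take a thin regular neighbourhood together with its complementary discs. These subsurfaces are disjoint and have negative Euler characteristic, and their complement has no disc component. So there are at most $2\mathsf g-2$ of them.

The set $\Omega_\ell=\overline{\mathbb D}\setminus\{\ell^+,\ell^-\}$ is a strip bounded by two open arcs of the unit circle, its *sides*. The quotient $A_\ell=\Omega_\ell/\Gamma_\ell$ is a compact annulus.

**Nielsen classes and the index** (see [3, 9]). Let $f$ be a self-map of a surface or locally finite graph $Y$. A *Nielsen path* is a path $\alpha$ between fixed points such that $f\alpha$ is homotopic to $\alpha$ in $Y$ relative to its endpoints. The resulting equivalence classes of fixed points are the *Nielsen classes*. They are open and closed in $\operatorname{Fix}(f)$, and homeomorphisms of $Y$ commuting with $f$ permute them. For connected $Y$, they are the nonempty projections of the fixed sets of the lifts of $f$ to the universal cover.

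A compact, relatively open subset of $\operatorname{Fix}(f)$ has an integer *index*. The index is local and additive. It equals $1$ at a fixed point near which $f$ is constant, and it is unchanged if $f$ is restricted to a subcomplex containing its image. We also need the following.

**(I1)** Let $\tilde f_t$ be a lift of a homotopy to the universal cover. If the projections of the sets $\operatorname{Fix}(\tilde f_t)$ all lie in one compact set, then they all have the same index.

**(I2)** In particular, if $Y$ is compact and $\tilde f$ is equivariantly homotopic to the identity, then the projection of $\operatorname{Fix}(\tilde f)$ has index $\chi(Y)$.

For $f\in G$, straight-line homotopies show that (I2) applies to $\mathbb D\to S$ and to $\Omega_\ell\cong\mathbb R\times[0,1]\to A_\ell$.

**Winding numbers.** Orientation-preserving homeomorphisms of $\mathbb C$ preserve winding numbers. This gives:

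**(W)** Let $f\in G$ preserve a set $N\subset\mathbb D$, and let $\lambda$ be a loop in $\mathbb C\setminus N$ that is homotopic there to $f\lambda$. Then the winding number of $\lambda$ about $z$ is a locally constant $f$-invariant function of $z\in N$.

## 3. An index inequality in the annulus

Let $f\in G$. A *barrier* for $f$ along an axis $\ell$ is a closed $G\times\Gamma_\ell$-invariant set $K\subset\mathbb D$ that follows $\ell$ and contains no fixed point of $f$.

Each side of $\Omega_\ell$ is fixed pointwise, so it lies in a single Nielsen class of $f$ on $\Omega_\ell\setminus K$. A fixed point is *enclosed* by $K$ if it lies in the class of neither side. Let $I(\ell,K)$ be the set of enclosed fixed points of $f$.

This set is $G\times\Gamma_\ell$-invariant, increases with $K$, and is open and closed in $\operatorname{Fix}(f|\Omega_\ell)$. Its image in $A_\ell$ is compact and misses the boundary, so $I(\ell,K)$ follows $\ell$.

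**Lemma 1.** *The set $I(\ell,K)/\Gamma_\ell\subset A_\ell$ has index at least $0$.*

*Proof.* We may assume $K\ne\emptyset$, since otherwise no point is enclosed. By (I2), the projection of $\operatorname{Fix}(f|\Omega_\ell)$ has index $\chi(A_\ell)=0$. So it suffices to show that the projection $C$ of the Nielsen class of a side has index at most $0$.

Put $K_0=K/\Gamma_\ell$, and let $U$ be the component of $A_\ell\setminus K_0$ containing $C$. We deform $U$ onto a graph and count there.

*Step 1: the deformation.* Triangulate $A_\ell$ so finely that, in the lifted triangulation of $\Omega_\ell$, each closed triangle meeting $K$ is disjoint from its $f$-image. Let $\Sigma$ be the union of the closed triangles contained in $U$. It is compact. We construct a deformation retraction $r_t$ of $U$ onto a locally finite graph $T$ with this property:

> (†) The track $t\mapsto r_t(y)$ of any point stays in a single triangle meeting $K_0$ for as long as it has not entered $\Sigma$. Once in $\Sigma$, it stays in $\Sigma$.

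Give $U$ a locally finite triangulation in which each 2-simplex lies in one of the original triangles. Call these 2-simplices *cells*. We can list the cells as $\sigma_1,\sigma_2,\dots$, those of $\Sigma$ first, so that each $\sigma_j$ shares an edge $e_j$ with a later cell, which lies in the same triangle if $\sigma_j\not\subset\Sigma$.

To see this, first list the cells of $\Sigma$ by decreasing distance, in the dual graph, from the remaining cells. Next form a graph on the remaining cells, joining two if they share an edge and lie in the same triangle. Its components are infinite, because for a triangle $\tau$ meeting $K_0$ no component of $\tau\setminus K_0$ is compact. Exhaust this graph by finite sets $\emptyset=E_0\subset E_1\subset\cdots$ whose complements have only infinite components. List each $E_k\setminus E_{k-1}$ by decreasing distance from the complement of $E_k$, measured outside $E_{k-1}$.

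Let $T$ be the 1-skeleton of $U$ with the open edges $e_j$ removed. Then $T\cup\sigma_1\cup\dots\cup\sigma_j$ collapses onto $T\cup\sigma_1\cup\dots\cup\sigma_{j-1}$, by pushing $\sigma_j$ from $e_j$ onto its other two edges. Perform this collapse during the time interval $[2^{-j},2^{1-j}]$. Each compact set is affected by only finitely many collapses, so this defines a continuous deformation $r_t$. A moving point passes into a new cell $\sigma_j$ only through $e_j$, which gives (†).

*Step 2: passing to a tree.* The universal cover $\tilde U$ of $U$ also covers the preimage of $U$ in $\Omega_\ell$. Let $\tilde f$ be a lift of $f$ to $\tilde U$ that fixes pointwise a line over our side. Then $\operatorname{Fix}(\tilde f)$ projects onto $C$. Moreover, $\tilde f$ commutes with the nontrivial deck transformations of $\tilde U\to U$ that preserve this line. Lift $r_t$ to $\tilde r_t$, starting from the identity.

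Every fixed point of $\tilde r_t\tilde f$ projects into $\Sigma$. Otherwise (†) would put a point of $\Omega_\ell$ and its $f$-image in one lifted triangle meeting $K$.

Let $\phi$ be the restriction of $\tilde r_1\tilde f$ to the tree $\tilde T\subset\tilde U$ covering $T$. By (I1), the projection of $\operatorname{Fix}(\phi)$ to $T$ is a compact set with the same index as $C$.

Let $\Pi\neq1$ be the group of deck transformations commuting with $\phi$. By uniqueness of lifts, two fixed points of $\phi$ over the same point of $T$ differ by an element of $\Pi$. So $P=\operatorname{Fix}(\phi)/\Pi\subset\tilde T/\Pi$ maps homeomorphically onto its image in $T$. Thus $P$ is compact and has the same index as $C$.

*Step 3: the count.* Since $\Pi\ne1$, there is a finite connected subgraph $D\subset\tilde T/\Pi$ containing both a cycle and a neighbourhood of $P$. Let $\tilde D\subset\tilde T$ be a component of its preimage, and let $q:\tilde T\to\tilde D$ be the nearest-point retraction.

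The map $q\phi:\tilde D\to\tilde D$ commutes with $\pi_1(D)\subset\Pi$, so it is equivariantly homotopic to the identity along geodesics. By (I2), the projection of its fixed set has index $\chi(D)\le0$.

The fixed points $y$ of $q\phi$ are of two kinds.

- If $\phi(y)\in\tilde D$, then $\phi(y)=y$, and $q\phi=\phi$ near $y$. These points project onto $P$.
- If $\phi(y)\notin\tilde D$, then $q\phi$ is constant near $y$, so $y$ has index $+1$.

Therefore $P$, and hence $C$, has index at most $\chi(D)\le0$. ∎

## 4. Minimal sets

**From now on we assume, for a contradiction, that no $G$-orbit in $\mathbb D$ is bounded.** In particular $n\ge1$. By (G1):

$$G\text{-invariant sets that follow distinct axes are disjoint.}\tag{1}$$

A *minimal set* is a minimal nonempty closed $G\times\Gamma$-invariant subset of $\mathbb D$. Since $S$ is compact, every nonempty closed $G\times\Gamma$-invariant set contains one. If $V$ is a nonempty relatively open subset of a minimal set $M$, then minimality and compactness give $h_1,\dots,h_s\in G$ with

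$$M=\Gamma h_1V\cup\dots\cup\Gamma h_sV.\tag{2}$$

Say that $f\in G$ *moves* $M$ if $\sup\{d(f^kx,x):k\in\mathbb Z,\ x\in M\}=\infty$.

**Lemma 2.** *Let $M$ be a minimal set.*

(a) *The elements that do not move $M$ form a subgroup of infinite index in $G$.*

(b) *If $f$ moves $M$, then $f$ has no fixed point in $M$, and $M$ has no nonempty bounded relatively open $f$-invariant subset.*

*Proof.* (a) They form a subgroup because $G$ is abelian. This subgroup is finitely generated and abelian, so its orbits in $M$ are bounded. If it had finite index, the $G$-orbits in $M$ would be bounded too.

(b) The set $M\cap\operatorname{Fix}(f)$ is closed, invariant and different from $M$, so it is empty. If $V$ were a subset as described, (2) would cover $M$ by $f$-invariant sets of uniformly bounded diameter. ∎

For $x\in M$ and $\varepsilon>0$, define the *return group*

$$\Delta_\varepsilon(x)=\big\langle\,\delta\in\Gamma:\ d(hx,\delta x)<\varepsilon\text{ for some }h\in G\,\big\rangle .$$

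Say that $M$ is *thin along $\ell$* if $Gx$ follows $\ell$ for some $x\in M$. We then call $X=\overline{\Gamma_\ell Gx}$ the *band* of $M$ along $\ell$. If $M$ is thin along no axis, call it *thick*.

**Lemma 3.** *Let $M$ be a minimal set.*

(a) *Every return group is nontrivial. If $M$ is thick, no return group lies in any $\Gamma_\ell$.*

(b) *A band $X$ along $\ell$ is open in $M$. If $x\in X$ and $\varepsilon$ is small, then $\Delta_\varepsilon(x)\subset\Gamma_\ell$.*

(c) *Suppose that $f$ moves $M$. Let $u$ be a locally constant $f$-invariant function on a band along $\ell$, constant near $\ell^+$ and constant near $\ell^-$. Then the two constants are equal.*

*Proof.* (a) Apply (2) to $V=M\cap B(x,\varepsilon)$. For $h\in G$ we have $hx\in\delta h_iV$ for some $\delta\in\Gamma$ and some $i$. Thus $d(h_i^{-1}hx,\delta x)<\varepsilon$, and $\delta\in\Delta_\varepsilon(x)$. So $Gx$ lies within bounded distance of $\Delta_\varepsilon(x)x$, which gives both claims.

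(b) The closed sets $\delta X$, for $\delta\in\Gamma/\Gamma_\ell$, form a locally finite family and are disjoint by (1). Their union is closed and invariant, so it is $M$. Hence $X$ is open in $M$. If $M\cap B(x,\varepsilon)\subset X$ and $d(hx,\delta x)<\varepsilon$, then $hx\in X\cap\delta X$, so $\delta\in\Gamma_\ell$.

(c) Let $\gamma$ generate $\Gamma_\ell$. The set $\{u\circ\gamma\ne u\}$ is bounded, open in $M$ and $f$-invariant. By Lemma 2(b) it is empty. So $u$ is constant on $\gamma$-orbits, and these accumulate at both endpoints. ∎

We now choose our minimal sets. Call a fixed point of $f$ in $\mathbb D$ *exposed* if no barrier for $f$, along any axis, encloses it.

**Lemma 4.** *For every $f\in G$ there is a minimal set consisting of exposed fixed points of $f$.*

*Proof.* The exposed points form a closed $G\times\Gamma$-invariant subset of $F=\operatorname{Fix}(f|\mathbb D)$, so it suffices to show that there is one. Suppose not.

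The compact set $F/\Gamma$ is then covered by the images of finitely many sets $I_j=I(\ell_j,K_j)$. By translating barriers and taking unions, we may assume that the axes $\ell_j$ lie in distinct $\Gamma$-orbits. By (1), the sets $\delta I_j$, for all $j$ and all $\delta\in\Gamma/\Gamma_{\ell_j}$, are pairwise disjoint. So the sets $I_j/\Gamma_{\ell_j}$ embed in $S$ and partition $F/\Gamma$. Now (I2) and Lemma 1 give

$$\chi(S)=\sum_j\operatorname{index}(I_j/\Gamma_{\ell_j})\ge0,$$

which is false. ∎

Consider pairs $(f,M)$, where $M$ is a minimal set fixed pointwise by $f\in G$. Call two such pairs $(f,M)$ and $(g,N)$ *independent* if $f$ moves $N$ and $g$ moves $M$. In that case $M\cap N=\emptyset$, by Lemma 2(b).

**Lemma 5.** *There are arbitrarily large finite families of pairwise independent pairs $(f_i,M_i)$ in which $M_i$ consists of exposed fixed points of $f_i$.*

*Proof.* For $1\le i\le R$, let $f_i=(1,i,\dots,i^{n-1})\in\mathbb Z^n$, and take $M_i$ from Lemma 4. By the Vandermonde determinant, any $n$ of the $f_i$ generate a subgroup of finite index. So by Lemma 2(a), for each $i$ there are at most $n-1$ indices $j$ such that $f_j$ does not move $M_i$.

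Join two distinct indices if their pairs are not independent. Any $k\geq1$ vertices span at most $(n-1)k$ edges, so one of them has at most $2n-2$ neighbours among them. Greedy selection therefore gives at least $R/(2n-1)$ pairwise nonadjacent vertices. ∎

## 5. Two independent pairs

Say that an axis $\ell$ *splits* a minimal set $N$ if there is a locally constant function $w:N\to\mathbb Z$ such that:

- $w$ is invariant under $G$ and under some nontrivial element of $\Gamma_\ell$;
- beyond some distance from $\ell$, the function $w$ is $0$ in one half-plane bounded by $\ell$ and $1$ in the other.

**Lemma 6.** *Suppose that $\ell$ splits $N$, and let $z\in N$. For small $\varepsilon$, no axis of an element of $\Delta_\varepsilon(z)$ crosses a $\Gamma$-translate of $\ell$.*

*Proof.* The function $w$ is periodic along $\ell$ and is constant far from $\ell$ in each half-plane. So for small $\varepsilon$, it takes equal values at any two points of $N$ less than $\varepsilon$ apart. If $d(hz,\delta z)<\varepsilon$, then

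$$w(\eta\delta z)=w(\eta hz)=w(\eta z)\qquad\text{for all }\eta\in\Gamma .$$

It follows that $w(\eta\delta z)=w(\eta z)$ for all $\delta\in\Delta_\varepsilon(z)$ and all $\eta\in\Gamma$. But if the axis of $\delta$ crossed $\eta^{-1}\ell$, then $w(\eta\delta^kz)\ne w(\eta\delta^{-k}z)$ for large $k$. ∎

For the rest of this section, $(f,M)$ and $(g,N)$ are independent pairs.

**Lemma 7.** *If $M$ is thin along $\ell$, then $\ell$ splits $N$.*

*Proof.* Let $X$ be the band of $M$ along $\ell$, and consider the Nielsen classes of $g$ on $\Omega_\ell\setminus X$.

The two sides lie in different classes. Otherwise, take a Nielsen path between them and close it up by an arc outside $\overline{\mathbb D}$. The winding numbers of this loop about $\ell^+$ and $\ell^-$ differ by one. By (W), this contradicts Lemma 3(c) applied to $g$ and $X$.

Let $w$ be the indicator function of the class of one side. It is locally constant and $G\times\Gamma_\ell$-invariant on $\operatorname{Fix}(g|\Omega_\ell)\supset N$. It equals $1$ on that side and $0$ on the other. Since $A_\ell$ is compact, it takes these values at all fixed points far enough from $\ell$ in the respective half-planes. ∎

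**Lemma 8.** *Suppose that $M$ and $N$ are thick, and let $x\in M$. For small $\varepsilon$, the axis of every nontrivial element of the commutator subgroup of $\Delta_\varepsilon(x)$ splits $N$.*

*Proof.* The group $G\times\Gamma$ permutes the Nielsen classes of $f$ on $\mathbb D\setminus N$. Let $C$ be the class of $x$, and take $\varepsilon$ so small that $M\cap B(x,\varepsilon)\subset C$.

If $d(hx,\delta x)<\varepsilon$, then $\delta C=hC$, so $\delta$ acts on the $G$-orbit of $C$ as $h$ does. Since $G$ is abelian, the commutator subgroup of $\Delta_\varepsilon(x)$ preserves $C$.

Let $\gamma\ne1$ belong to this commutator subgroup, with axis $\ell$. Then there is a Nielsen path $\alpha$ from $x$ to $\gamma x$ in $\mathbb D\setminus N$. The paths $\gamma^k\alpha$, for $k\in\mathbb Z$, concatenate to a path between the endpoints of $\ell$. Close it up along a side of $\Omega_\ell$ to get a loop $\lambda$. The $\gamma$-translates of a homotopy from $\alpha$ to $f\alpha$ shrink to $\ell^\pm$, so they assemble into a homotopy from $\lambda$ to $f\lambda$ that misses $N$.

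By (W), the winding number $w$ of $\lambda$ is locally constant and $f$-invariant on $N$. It is also $\gamma$-invariant. With a suitable orientation of $\lambda$, it takes the required values $0$ and $1$ far from $\ell$.

It remains to show that $w$ is invariant under each $h\in G$. The set $W=\{z\in N:w(hz)\ne w(z)\}$ is open in $N$, is $f$-invariant, and follows $\ell$. Suppose that $z\in W$, and choose $\varepsilon'$ with $N\cap B(z,\varepsilon')\subset W$. Since $N$ is thick, Lemma 3(a) gives $h'\in G$ and $\delta\in\Gamma\setminus\Gamma_\ell$ with $d(h'z,\delta z)<\varepsilon'$.

The set $h'W\cap\delta W$ contains $h'z$, is open in $N$, and is $f$-invariant. It follows both $\ell$ and $\delta\ell$, so it is bounded. This contradicts Lemma 2(b). ∎

**Lemma 9.** *Suppose that $M$ and $N$ are thin along the same axis $\ell$, with bands $X$ and $Z$. Let $L$ be a side of $\Omega_\ell$. The following cannot both hold:*

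(i) *$X$ lies in the Nielsen class of $L$ for $f$ on $\Omega_\ell\setminus Z$;*

(ii) *$Z$ lies in the Nielsen class of $L$ for $g$ on $\Omega_\ell\setminus X$.*

*Proof.* Suppose both hold. Fix $x\in X$ and distinct points $a,b\in L$.

By (i), there is a Nielsen path for $f$ from $x$ to $a$ in $\Omega_\ell\setminus Z$. We may push it inwards so that it meets the unit circle only at its endpoint. Prolong it radially to $2a$, and call the result $\alpha$.

By (ii), each $z\in Z$ is joined to $b$ by a Nielsen path for $g$ in $\Omega_\ell\setminus X$. Prolong it radially to $2b$, and call the result $\beta_z$.

Neither $\alpha$ nor $\beta_z$ passes through an endpoint of the other, so the algebraic intersection number

$$u(z)=\alpha\cdot\beta_z$$

is defined. We show that $u$ contradicts Lemma 3(c) applied to $f$ and $Z$.

*The number $u(z)$ does not depend on the choice of $\beta_z$.* Two choices differ by a loop $\lambda$ in $\Omega_\ell\setminus X$ that is homotopic there to $g\lambda$. By (W), its winding number is locally constant and $g$-invariant on $X$. It vanishes near $\ell^\pm$, so by Lemmas 2(b) and 3(b) it vanishes on all of $X$. Thus $\lambda$ has winding number $0$ about both endpoints $x$ and $2a$ of $\alpha$, and $\alpha\cdot\lambda=0$.

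*The function $u$ is locally constant.* For $z'$ close to $z$, take $\beta_{z'}$ to be a short segment followed by $\beta_z$.

*It is $f$-invariant.* Since $f$ commutes with $g$ and preserves $X$, we may take $\beta_{fz}=f\beta_z$. The homotopy from $\alpha$ to $f\alpha$ misses $Z$ and $2b$. Hence

$$u(fz)=\alpha\cdot f\beta_z=f\alpha\cdot f\beta_z=u(z).$$

*It has different constant values near $\ell^+$ and $\ell^-$.* Let $\gamma$ generate $\Gamma_\ell$, and write $Z=\bigcup_k\gamma^kZ_0$ with $Z_0$ compact. Using short segments as above, choose the Nielsen paths from all points of $Z_0$ to $b$ inside one compact set $Q\subset\Omega_\ell$.

For $z\in\gamma^kZ_0$, we may then let $\beta_z$ run inside $\gamma^kQ$ to $\gamma^kb$, then along $L$ to $b$, and then to $2b$. For large $|k|$, the set $\gamma^kQ$ misses $\alpha$. So $u(z)$ is the intersection number of $\alpha$ with the arc of $L$ from $\gamma^kb$ to $b$. For one sign of $k$ this arc contains $a$, and $u(z)$ is a constant $\pm1$. For the other sign it does not contain $a$, and $u(z)=0$. ∎

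## 6. Proof of Theorem B

Take a family from Lemma 5 and discard at most half of it. We obtain pairwise independent pairs $(f_1,M_1),\dots,(f_m,M_m)$, with $m>2(5\mathsf g-5)$, such that the $M_i$ are either all thick or all thin. In each case we contradict (G3). Recall that distinct closed geodesics are disjoint if their lifts do not cross.

**All $M_i$ are thick.** We choose axes $\ell_1,\dots,\ell_m$ in turn, so that they project to pairwise disjoint closed geodesics and $\ell_i$ splits $M_j$ whenever $i<j$.

At step $i$, pick $x\in M_i$. Take $\varepsilon$ so small that Lemma 6 applies to $\Delta_\varepsilon(x)$ and each earlier axis, and Lemma 8 applies to $\Delta_\varepsilon(x)$ and each later $M_j$.

By Lemma 3(a), $\Delta_\varepsilon(x)$ preserves no axis. So its commutator subgroup is nontrivial and, being normal, contains elements with distinct axes. By (G2), it contains an element whose axis $\ell_i$ is not a translate of any earlier axis. By Lemma 6, $\ell_i$ crosses no such translate. By Lemma 8, it splits every later $M_j$.

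This produces $m$ pairwise disjoint closed geodesics, contradicting (G3).

**All $M_i$ are thin.** Let $M_i$ be thin along $\ell_i$. By Lemma 3(a) and (b), $\ell_i$ is the axis of an element of $\Delta_\varepsilon(x)$ for $x$ in the band and all small $\varepsilon$. For $j\ne i$, the axis $\ell_j$ splits $M_i$ by Lemma 7. So by Lemma 6, any two of the closed geodesics covered by the $\ell_i$ are equal or disjoint.

By (G3), three of them are equal. After renumbering, $M_1,M_2,M_3$ are thin along a single axis $\ell$, with bands $X_i=\overline{\Gamma_\ell Gx_i}$.

For $\{i,j,k\}=\{1,2,3\}$, the set $X_j\cup X_k$ is a barrier for $f_i$, by Lemma 2(b). Since $x_i$ is exposed, it lies in the Nielsen class of some side $L_i$ for $f_i$ on $\Omega_\ell\setminus(X_j\cup X_k)$. This class is closed and $G\times\Gamma_\ell$-invariant, so it contains all of $X_i$.

There are only two sides, so we may assume $L_1=L_2$. Nielsen paths in $\Omega_\ell\setminus(X_j\cup X_k)$ remain Nielsen paths in $\Omega_\ell\setminus X_j$. Hence $(f_1,M_1)$ and $(f_2,M_2)$ satisfy both conditions of Lemma 9, which is impossible.

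Both cases are contradictory, so some $G$-orbit is bounded. ∎

## References

1. F. Béguin, P. Le Calvez, S. Firmo, T. Miernowski, *Des points fixes communs pour des difféomorphismes de $\mathbb S^2$ qui commutent et préservent une mesure de probabilité*, arXiv:1107.0817.
2. C. Bonatti, *Difféomorphismes commutants des surfaces et stabilité des fibrations en tores*, Topology 29 (1990), 101–126.
3. A. Dold, *Fixed point index and fixed point theorem for Euclidean neighborhood retracts*, Topology 4 (1965), 1–8.
4. S. Firmo, *A note on commuting diffeomorphisms on surfaces*, Nonlinearity 18 (2005), 1511–1526.
5. J. Franks, M. Handel, K. Parwani, *Fixed points of abelian actions on $S^2$*, Ergodic Theory Dynam. Systems 27 (2007), 1557–1581; arXiv:math/0509574.
6. J. Franks, M. Handel, K. Parwani, *Fixed points of abelian actions*, J. Mod. Dyn. 1 (2007), 443–464; arXiv:math/0607557.
7. J.-M. Gambaudo, *Periodic orbits and fixed points of a $C^1$ orientation-preserving embedding of $D^2$*, Math. Proc. Cambridge Philos. Soc. 108 (1990), 307–310.
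8. R. Z. Goldstein, E. C. Turner, *Fixed subgroups of homomorphisms of free groups*, Bull. London Math. Soc. 18 (1986), 468–470.
9. B. Jiang, *Lectures on Nielsen Fixed Point Theory*, Contemp. Math. 14, Amer. Math. Soc., 1983.
10. B. Jiang, S. Wang, Q. Zhang, *Bounds for fixed points and fixed subgroups on surfaces and graphs*, Algebr. Geom. Topol. 11 (2011), 2297–2318.
11. E. L. Lima, *Common singularities of commuting vector fields on 2-manifolds*, Comment. Math. Helv. 39 (1964), 97–110.
12. J. Ribón, *Fixed points of nilpotent actions on surfaces of negative Euler characteristic*, arXiv:2101.04871.
13. J. H. C. Whitehead, *The immersion of an open 3-manifold in Euclidean 3-space*, Proc. London Math. Soc. (3) 11 (1961), 81–90.
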